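# Energy gaps, pair correlations and exact state preparation in the Lieb ladder and lattice

Claude

*Autonomous unpublished manuscript*

## Abstract

We study attractive fermions on the Lieb ladder and the two-dimensional Lieb lattice, with equal onsite energies and at every interaction strength. For the ladder we prove that removing a pair from the state with an empty flat band costs an energy that stays positive as the system grows, even though the non-interacting bands touch. It follows that at half-filling the pair correlations approach a non-zero plateau exponentially fast, while the single particle correlations decay exponentially. In two dimensions the corrections to the plateau are absolutely summable, and the gap is at least inversely proportional to the volume. In both geometries the exact ground state can be prepared from a product state in polynomial time.

## I. Introduction

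The Lieb lattice can be realised with cold atoms [1], and its flat band makes it a natural setting for pairing driven by interactions alone [2]. Its flat band also touches a Dirac cone, so projecting onto it is not controlled at any interaction strength.

Flannigan, Madail, Dias and Daley [3] went beyond this projection with matrix product state calculations on a half-filled ladder. They found rapidly decaying single particle correlations, and pair correlations that were almost constant at strong attraction. Finite size effects prevented them from determining the asymptotic decay, and they left the two-dimensional lattice open. They also noted that gaplessness may rule out adiabatic preparation with high fidelity.

Several exact results are known for this model. Lieb's theorems [4] and pseudospin symmetry [5] imply long-range pair order in a volume-averaged sense [6,7]. They give no size-dependent bound on any gap, and no rate of decay. Grover [8] proved exponential decay of single particle correlations at strong coupling, which on the ladder means $|U|\gtrsim 11.8J$, well above the couplings studied in Ref. [3]. The fermionic Lee–Yang theorem gives a gap in a staggered field [9], but that bound vanishes with the field.

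In this work we treat zero field and all attractions. The central result is a size-independent gap for the ladder. It comes from two opposing bounds on the susceptibility to removing a pair: the sublattice imbalance keeps this susceptibility finite, whereas a closing gap would make it diverge logarithmically.

We use the Lee–Yang property of Ref. [9], reproved in the form that we need. Mishra and Senthilkumar [10] combined this property with a bound on spin currents to prove Néel order at strong coupling. Our current bound is proved differently and holds at all couplings. It is in the spirit of Kubo and Kishi [11], and Fauseweh [12] has also propagated onsite positivity to longer distances.

Section II introduces the model, and section III derives inequalities for pair amplitudes. We bound the susceptibility in section IV and the gap in section V. Sections VI and VII treat correlations and state preparation, and section VIII concludes.

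## II. Hubbard model and pseudospin symmetry

Consider a torus $\Lambda$ of $L^d$ unit cells and $V$ sites. Each cell has $\nu_A$ sites of sublattice $A$ and $\nu_B>\nu_A$ sites of sublattice $B$, with $\nu=\nu_A+\nu_B$. The tunnelling $t_{xy}$ is real, periodic and of finite range. It joins only $A$ to $B$ and connects the infinite lattice.

The ladder of Ref. [3] has $d=1$ and $(\nu_A,\nu_B)=(2,3)$, where our $B$ includes their $B$ and $C$ sites. The Lieb lattice has $d=2$ and $(1,2)$. Wider ladders, dimerised tunnelling and flux $\pi$ are also covered.

Let $\varepsilon_x=-1$ on $A$ and $+1$ on $B$, and let $\rho_x=n_{x\uparrow}+n_{x\downarrow}$. For periodic $U_x>0$ we take

$$
H_h=\sum_{x,y,\sigma}t_{xy}c^\dagger_{x\sigma}c_{y\sigma}-\sum_xU_x\left(n_{x\uparrow}-\tfrac12\right)\left(n_{x\downarrow}-\tfrac12\right)+hQ,\qquad Q=\tfrac12\sum_x\varepsilon_x(\rho_x-1). \tag{1}
$$

For uniform $U_x$, $H_0$ is the attractive model of Ref. [3] with $E_A=E_B=E_C$. The auxiliary parameter $h\in[0,1]$ lowers the $A$ sites. We set $J=\max|t_{xy}|=1$ and take $L$ sufficiently large. The constants $c,C,\xi>0$ depend only on the periodic pattern of $t$ and $U$.

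Write $\Delta_x=c_{x\downarrow}c_{x\uparrow}$ and $\Delta=\sum_x\Delta_x$. The operators $\eta_x^-=\varepsilon_x\Delta_x$, $\eta_x^+=\varepsilon_x\Delta_x^\dagger$ and $\eta^z_x=(\rho_x-1)/2$ form a pseudospin, whose total $\boldsymbol\eta$ commutes with $H_0$ [5].

Following Lieb, we identify a state of $n$ pairs with a matrix $W$ on the $n$-particle space of spinless fermions. The inner product is $\mathrm{Tr}\,W^\dagger W'$, and

$$
H_hW=KW+WK-\sum_xU_xn_xWn_x,\qquad \Delta_xW=c_xWc_x^\dagger,\qquad \Delta^\dagger_xW=c_x^\dagger Wc_x, \tag{2}
$$

where $K$ is a one-body operator plus a constant. The maps $\Delta_x$, $\Delta_x^\dagger$ and, by the Trotter formula, $e^{-tH_h}$ preserve positivity of matrices.

Lieb [4] proved that the normalised $n$-pair ground state $W_n$ is unique and positive definite. We call its energy $E_n$. His replacement of $W$ by $(WW^\dagger)^{1/2}$ and $(W^\dagger W)^{1/2}$ also gives, for unequal spin populations (see Lemma 2.2 of Ref. [10]),

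$$
E(n_\uparrow,n_\downarrow)\ge\tfrac12(E_{n_\uparrow}+E_{n_\downarrow}). \tag{3}
$$

A *Slater matrix* is a non-zero matrix $|v_1\wedge\dots\wedge v_n\rangle\langle v_1\wedge\dots\wedge v_n|$. Each Trotter factor maps a Slater matrix to a positive combination of Slater matrices, so $W_n$ is a limit of such combinations.

Our reference state has an empty flat band. We write

$$
N=|A|,\qquad \psi=W_N,\qquad \mathcal L=H_h-E_N,\qquad \gamma=E_{N-1}-E_N,\qquad \gamma_+=E_{N+1}-E_N .
$$

Brackets $\langle\cdot\rangle$ without a subscript refer to $\psi$. Define

$$
\mu_x=-\varepsilon_x\eta^z_x,\qquad m_x=\langle\mu_x\rangle,\qquad P(x,y)=\langle\Delta_x^\dagger\Delta_y\rangle\ge0 .
$$

Counting particles shows that the sums of $m_x$ over the $B$ and $A$ sites of one cell satisfy

$$
m_B-m_A=\tfrac12(\nu_B-\nu_A)\ge\tfrac12. \tag{4}
$$

Let $\mathsf R$ be the pseudospin rotation about the $y$ axis with $\mathsf R\eta_x^z\mathsf R^\dagger=-\eta^x_x$. It maps $H_h$ to $\tilde H=H_0-\frac h2(\Delta+\Delta^\dagger)$, and $e^{-t\tilde H}$ also preserves positivity. It maps the state $\Psi_A$, with $A$ full and $B$ empty, to a multiple of the identity matrix $\mathbb 1$.

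Since $\Psi_A$ overlaps $\psi$, the state $\tilde\psi=\mathsf R\psi$ is, up to a phase, the limit of $e^{-t\tilde H}\mathbb 1$ after normalisation. It is therefore a positive matrix. For Hermitian $X$ we also have $\pm e^{-t\tilde H}X\le\|X\|e^{-t\tilde H}\mathbb 1=O(e^{-tE_N})$. Together with Eq. (3), this proves $\mathcal L\ge0$ on the whole Fock space.

Now let $h>0$. Commuting $\eta^\pm$ with $Q$ gives

$$
\mathcal L\,\eta^+\psi=h\Delta^\dagger\psi,\qquad \mathcal L(-\eta^-\psi)=h\Delta\psi. \tag{5}
$$

Take the inner product with $W_{N\pm1}$. The right sides are then strictly positive, and $|\langle W_{N-1},\eta^-\psi\rangle|\le\langle W_{N-1},\Delta\psi\rangle$, with the same inequality for $\eta^+$. Hence

$$
\gamma\ge h,\qquad\gamma_+\ge h. \tag{6}
$$

Inverting $\mathcal L$ in Eq. (5) shows that $\eta^+\psi$ and $-\eta^-\psi$ are positive matrices. Since $2m_x=\langle[\Delta_x,\eta^+]\rangle$, we obtain $m_x\ge0$. The susceptibilities

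$$
\chi=V^{-1}\langle\Delta^\dagger\mathcal L^{-1}\Delta\rangle,\qquad \chi_+=V^{-1}\langle\Delta\mathcal L^{-1}\Delta^\dagger\rangle
$$

then satisfy

$$
h(\chi+\chi_+)=2M(h)\le1,\qquad M(h)=V^{-1}\sum_xm_x. \tag{7}
$$

## III. Inequalities for pair amplitudes

We call a polynomial *stable* if it has no zero when all its variables have positive real parts. By Hurwitz's theorem, a limit of stable polynomials is stable or identically zero.

For an orbital $v$, let $\Delta_vW=c(v)Wc(v)^\dagger$. For a one-particle matrix $Z$, let $\Gamma(Z)=\bigoplus_n\wedge^nZ$ and $f_W(Z)=\mathrm{Tr}[\Gamma(Z)W]$. We call $W$ stable if $f_W(Z)\ne0$ whenever $Z+Z^\dagger>0$.

**Lemma 1.** *Let $X$ be a product of factors $e^{-tH_h}$, $1+s_j\Delta_{v_j}$ and $1+s_j\Delta^\dagger_{v_j}$. Let each of $Y,Y'$ be a Slater matrix or some $W_n$. Then $XY$ is stable when all $\mathrm{Re}\,s_j>0$. The polynomial $\langle Y',XY\rangle$ has non-negative coefficients and is stable or zero.*

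*Proof.* The vacuum is stable, and the following operations preserve stability.

1. One-body evolution replaces $Z$ by $g^\dagger Zg$ with $g$ invertible.
2. The factor $1+s\Delta_v$ replaces $Z$ by $Z+svv^\dagger$.
3. The particle–hole map $c_x\leftrightarrow c_x^\dagger$ replaces $f(Z)$ by $\det Z\,f((Z^{-1})^T)$. Combined with item 2, it covers $1+s\Delta_v^\dagger$.
4. For the interaction we use the contraction argument of Lieb and Sokal [13]. Applying $(1+s\Delta_x^\dagger)(1+s\Delta_x)$ gives $f=p_0+p_1s+p_2s^2$, which has no zero with $\mathrm{Re}\,s\ge0$. If $p_2\neq0$, the product $p_0/p_2$ of the roots therefore lies outside $(-\infty,0]$. So $p_0+ap_2\ne0$ for $a\ge0$, which covers $1+a\Delta_x^\dagger\Delta_x$.

The Trotter formula now covers $e^{-tH_h}$. Slater matrices arise from the vacuum by sending source strengths to infinity, and $W_n$ arises by further evolution. The inner product with $Y'$ arises from the same limits applied last, followed by $Z\to0$. The coefficients are inner products of positive matrices. ∎

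The next lemma is a standard consequence of stability [14].

**Lemma 2.** *Suppose that*

$$
Z_0+Z_{ab}\,ab+Z_{ab'}\,ab'+Z_{a'b}\,a'b+Z_{a'b'}\,a'b'+Z_4\,aa'bb'
$$

*is stable with non-negative coefficients. Then $\sqrt{Z_0Z_4}$, $\sqrt{Z_{ab}Z_{a'b'}}$ and $\sqrt{Z_{ab'}Z_{a'b}}$ satisfy the three triangle inequalities.*

*Proof.* Set $a'=i\alpha$, $b'=i\beta$, $a=-ix$ and $b=-iy$, with $\alpha,\beta$ real. We obtain a real polynomial $k_0+k_1x+k_2y+k_3xy$ that is either zero or free of zeros for $\mathrm{Im}\,x,\mathrm{Im}\,y>0$. This forces $k_1k_2\ge k_0k_3$. With $p=\alpha\beta$, it reads

$$
(Z_0-pZ_{a'b'})(Z_{ab}-pZ_4)+pZ_{ab'}Z_{a'b}\ge0\qquad\text{for all real }p.
$$

The discriminant in $p$ is non-positive, which is equivalent to the claim. ∎

As a first application, write $\mu_x=\pm\frac12(\Delta_x^\dagger\Delta_x-\Delta_x\Delta_x^\dagger)$ and apply Lemma 2 to each of the four resulting products. For $t\ge0$ this gives

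$$
|\langle\mu_xe^{-t\mathcal L}\mu_y\rangle-m_xm_y|\le2\sqrt{\langle\Delta_x^\dagger e^{-t\mathcal L}\Delta_y\rangle\langle\Delta_xe^{-t\mathcal L}\Delta_y^\dagger\rangle}. \tag{8}
$$

**Lemma 3.** *The second difference $D_n=E_{n+1}+E_{n-1}-2E_n$ is non-negative. The gap above $W_n$ in its own sector is at least $D_n/2$.*

*Proof.* Put $Z(Y',Y)=\langle Y',e^{-\tau(H_h-E_n)}Y\rangle$. Apply Lemma 2 to two Slater matrices with $n-1$ particles, adding two trial orbitals to each. As $\tau\to\infty$, the last two products in the lemma tend to the same positive limit. The product $Z_0Z_4$ is $O(e^{-\tau D_n})$, and it is exactly of that order for independent orbitals. Hence $D_n\ge0$.

If $D_n>0$, the lemma also gives

$$
\log\frac{Z(Y',Y)Z(Y_0',Y_0)}{Z(Y',Y_0)Z(Y_0',Y)}=O(e^{-\tau D_n/2}) \tag{9}
$$

whenever $Y,Y_0$ differ in one orbital and $Y',Y_0'$ differ in one orbital. Any two $n$-particle Slater matrices are joined by finitely many such replacements, so Eq. (9) holds for all of them.

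Let $\omega$ be the gap and $\Pi$ the projector onto the first excited level. Normalise the Slater matrices by $\langle W_n,Y\rangle=1$, and take $Y'=Y$, $Y_0'=Y_0$. The left side of Eq. (9) is then $e^{-\omega\tau}\big(\|\Pi(Y-Y_0)\|^2+o(1)\big)$.

If $\omega<D_n/2$, it follows that $\Pi Y$ is independent of $Y$. Slater matrices with complex orbitals span the sector, so $\Pi X=\langle W_n,X\rangle\Pi Y_0$ for every $X$. Taking $X=W_n$ gives $\Pi=0$, a contradiction. ∎

We next show that low-lying sectors must contribute to the pair response, however strong the interactions are.

**Lemma 4.** *For $1\le k\le N$ and $\tau\ge0$,*

$$
g(\tau):=\langle\Delta^\dagger e^{-\tau\mathcal L}\Delta\rangle\ge\frac ke\exp\left[-\frac\tau k(E_{N-k}-E_N)\right]. \tag{10}
$$

*Proof.* We first prove that $\mathcal A_k=\langle W_{N-k},\Delta^kW_N\rangle/k!$ is at least $1$. Let $X_j=e^{-TH_h}\Delta^j\psi/j!$, and let $Z$ project onto an $(N-k)$-dimensional space of orbitals. By Lemma 1,

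$$
p(t,u,s)=\sum_js^jf_{X_j}(t\mathbb 1+uZ)
$$

is stable. It is homogeneous of degree $N$ and has non-negative coefficients. It therefore has only real roots in $t$ for real $u,s$.

The Helton–Vinnikov theorem [15] states that such a ternary form equals $p(1,0,0)\det(t+uF+sG)$, with $F,G$ real symmetric $N\times N$ matrices. Both are positive semidefinite, because the coefficients of $p$ are non-negative.

Let $e_j$ denote the elementary symmetric functions of the eigenvalues. In an eigenbasis of $F$, the coefficient of $u^{N-k}s^k$ in the determinant is

$$
\sum_{|I|=k}\det G_I\prod_{i\notin I}F_{ii}\le e_k(G)\,e_{N-k}(F).
$$

This is an instance of the reverse Khovanskii–Teissier inequality [16]. The two factors on the right are the coefficients of $t^{N-k}s^k$ and $t^ku^{N-k}$. Using $f_X(Z+t\mathbb 1)=f_{e^{t\Delta}X}(Z)$ and letting $T\to\infty$, we obtain

$$
\frac{\langle Y,W_{N-k}\rangle}{\mathrm{Tr}\,W_{N-k}}\le\frac{\langle Y,\Delta^kW_N\rangle}{k!\,\mathrm{Tr}\,W_N}
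$$

for every Slater matrix $Y$ with $N-k$ particles. Positive combinations and limits allow $Y=W_{N-k}$, so $\mathcal A_k\ge\mathrm{Tr}\,W_N/\mathrm{Tr}\,W_{N-k}$.

This argument applies to any sector of any model of the form (2). Applied after the particle–hole map, it bounds $\mathcal A_k$ below by the reciprocal ratio. Hence $\mathcal A_k\ge1$.

Finally, $\langle e^{s\Delta^\dagger}e^{-\tau\mathcal L}e^{s\Delta}\rangle$ is stable and even in $s$. It therefore equals $\prod_j(1+s^2\lambda_j)$, with $\lambda_j>0$ and $\sum_j\lambda_j=g(\tau)$. Its coefficient of $s^{2k}$ is at most $g(\tau)^k/k!$, and at least $\mathcal A_k^2e^{-\tau(E_{N-k}-E_N)}$. Since $(k!)^{1/k}\ge k/e$, Eq. (10) follows. ∎

## IV. Bounded response to pair removal

Equation (7) gives only $\chi\le1/h$. In this section we remove the singularity at $h=0$.

**Proposition.** *In every dimension, $\chi\le C$ for all $0<h\le1$.*

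Let $\phi=\mathcal L^{-1}\Delta\psi$, which is a positive matrix, and let $u_x=\langle\phi,\Delta_x\psi\rangle>0$. Denote the cell sums by $u_A$ and $u_B$, so that $u=u_A+u_B=\nu\chi$ and $\langle\phi,\mathcal L\phi\rangle=V\chi$. Equation (5) gives $-\eta^-\psi=h\phi$, and hence

$$
u_A-u_B=hL^{-d}\|\phi\|^2\ge0. \tag{11}
$$

The response is therefore larger on the sublattice with the smaller moment. We will show that this mismatch produces a pair current, whose susceptibility is bounded.

To measure locality we use the norm

$$
\|O\|_*=\inf\sum_X200^{|X|}\|O_X\|,
$$

where the infimum is over decompositions $O=\sum_XO_X$ into even operators supported on sets of sites $X$. It is submultiplicative and invariant under $\mathsf R$.

**Lemma 5.** *We have $|\langle\phi,O\psi\rangle|\le u\|O\|_*$. For $x\ne y$,*

$$
|\langle\phi,\mu_y\Delta_x\psi\rangle-m_yu_x|\le2(u_x+u_y)\sqrt{P(x,y)}. \tag{12}
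$$

*Proof.* For a product $\mathcal X$ of pair source factors, let $F_0=\langle\psi,\mathcal X\psi\rangle$ and $F_1=\langle\phi,\mathcal X\psi\rangle$. Approximate $\phi=\int_0^\infty e^{-t\mathcal L}\Delta\psi\,dt$ by Riemann sums. Then $F_1$ is a limit of derivatives at $s_0=0$ of polynomials from Lemma 1 whose value there is $F_0$. Their roots in $s_0$ have non-positive real parts. So $\mathrm{Re}(F_1/F_0)\ge0$, and $F_0+s_0F_1$ is stable.

Apply Lemma 2 with the sources $s_0,\Delta_x,\Delta_y^\dagger,\Delta_y$. For $q=\Delta_y^\dagger\Delta_y$ or $q=\Delta_y\Delta_y^\dagger$, it gives

$$
\left|\sqrt{\langle\phi,q\Delta_x\psi\rangle}-\sqrt{\langle q\rangle u_x}\right|\le\sqrt{u_yP(x,y)}.
$$

Since $\langle q\rangle\le1$ and $P\le1$, Eq. (12) follows.

Next take $\mathcal X=\prod_{x\in X}(1+s\Delta_x^\dagger)\prod_{x\in X}(1+s\Delta_x)$. The function $F_1/F_0$ maps the right half-plane to itself and is real for $s>0$. By the Schwarz–Pick lemma, $F_1/(sF_0)$ is non-increasing there. Comparing $s=1$ with $s\to0$ gives $F_1(1)\le4^{|X|}|X|u$. This bounds $\mathrm{Tr}(\phi\,b\,\psi\,b^\dagger)$ for every normal-ordered spinless monomial $b$ on $X$.

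An operator $O_X$ is a combination of normal-ordered monomials whose coefficients have total modulus at most $25^{|X|}\|O_X\|$. Each contributes zero or $\pm\mathrm{Tr}(\phi\,b\,\psi\,b'^\dagger)$, which obeys the same bound by the Cauchy–Schwarz inequality. Finally, $100^{|X|}|X|\le200^{|X|}$. ∎

For a fixed cell displacement $r\ne0$, define the pair current

$$
O_r=\sum_{x\in A\cap\text{cell }0}\ \sum_{y\in B\cap\text{cell }r}(\Delta_x^\dagger\Delta_y-\Delta_y^\dagger\Delta_x).
$$

**Lemma 6.** *There is an operator $\mathcal O$ with $\|\mathcal O-O_r\|_*\le1/16$ whose sum over translations satisfies, for every state $\Phi$,*

$$
|\langle\Phi,\mathcal O_{\rm tot}\tilde\psi\rangle|^2\le C_rV\langle\Phi,\tilde{\mathcal L}\Phi\rangle,\qquad\tilde{\mathcal L}=\tilde H-E_N. \tag{13}
$$

*The constant $C_r$ is independent of $h$ and $L$.*

*Proof.* We express the current through densities at different imaginary times, and then use the positivity of a variance.

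Let $T_{xy}=\sum_\sigma c^\dagger_{x\sigma}c_{y\sigma}$. On a bond,

$$
[\rho_y,[\tilde H,\rho_x]]=t_{xy}(T_{xy}+T_{yx}),\qquad[\rho_x,T_{xy}+T_{yx}]=T_{xy}-T_{yx}.
$$

Commutators along a path give $T_{xy}$ for any $x\ne y$, and $T_{xy}^2=2\Delta_x^\dagger\Delta_y$. Thus $O_r$ is a fixed real polynomial in the operators $\rho_x$ and $[\tilde H,\rho_x]$.

The $k$-fold commutator of $\rho_x$ with $\tilde H$ is a sum of terms on connected sets of at most $k+1$ sites, with total norm at most $C^kk!$. The series for $\rho_x(t)=e^{t\tilde H}\rho_xe^{-t\tilde H}$ therefore converges in $\|\cdot\|_*$ for $|t|\le\tau$, with $\tau>0$ independent of $h$ and $L$. In that range $\|[\rho_x(t),\rho_y(t')]\|$ decays exponentially with distance.

Let $\bar\rho_x(I)$ be the average of $\rho_x(t)$ over an interval $I$. In the polynomial for $O_r$, replace each $\rho_x$ by such an average, and each $[\tilde H,\rho_x]$ by a difference quotient of two of them. Use disjoint intervals in $(0,\tau/2)$, with times increasing from right to left. As the intervals shrink to zero, the resulting time-ordered polynomial $\mathcal Q$ converges to $O_r$ in $\|\cdot\|_*$, uniformly in $h$ and $L$.

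Fix the intervals so that the error is at most $1/16$, and set $\mathcal O=(\mathcal Q-\mathcal Q^\dagger)/2$. This operator is anti-Hermitian and approximates $O_r=-O_r^\dagger$ equally well. Because $\rho_x(t)^\dagger=\rho_x(-t)$, it is again a real time-ordered polynomial, with times in $(-\tau/2,\tau/2)$.

Now discretise time in steps $\theta$, and decouple each interaction with a standard Gaussian variable $\zeta$:

$$
e^{\theta U_xn_{x\uparrow}n_{x\downarrow}}=\mathbb E\,e^{\sqrt{\theta U_x}\,\zeta\rho_x-\theta U_x\rho_x/2}.
$$

Every factor preserves positivity, and $\tilde\psi$ is positive. The Trotter approximation to $\langle\tilde\psi,e^{-n\tau\tilde{\mathcal L}}\tilde\psi\rangle$ is thus the average of a weight $w\ge0$.

Let $\Xi_x(I)=|I|^{-1}\sqrt{\theta/U_x}\sum\zeta$, summed over the steps in $I$ at site $x$. Gaussian integration by parts gives the limit of $\mathbb E[w\prod\Xi]$ as $\theta\to0$. It is the time-ordered expectation of $\prod\bar\rho$, plus terms in which pairs of factors are replaced by $\delta_{xx'}|I\cap I'|/(U_x|I||I'|)$.

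Substitute $\Xi$ for $\bar\rho$ in $\mathcal O$. Sum over all cells and over $n$ consecutive time windows of length $\tau$, and call the result $G$. It is real, so $\mathbb E[wG^2]\ge0$. There are three kinds of contribution.

- Contractions occur only between nearby cells in the same window, and give $O(nV)$.
- The remaining terms in one window give $\langle\tilde\psi,\mathcal O_{\rm tot}^2\tilde\psi\rangle+O(V)$. The error comes from removing the time ordering, which produces commutators that are summable over distance.
- Two windows $k$ steps apart give $\langle\tilde\psi,\mathcal O_{\rm tot}e^{-k\tau\tilde{\mathcal L}}\mathcal O_{\rm tot}\tilde\psi\rangle$.

With $\Theta=\mathcal O_{\rm tot}\tilde\psi$, anti-Hermiticity yields

$$
\|\Theta\|^2+2\sum_{k=1}^{n-1}\left(1-\frac kn\right)\langle\Theta,e^{-k\tau\tilde{\mathcal L}}\Theta\rangle\le C_rV.
$$

Letting $n\to\infty$ shows that $\Theta$ is orthogonal to the kernel of $\tilde{\mathcal L}$, and that $\langle\Theta,\coth(\tau\tilde{\mathcal L}/2)\Theta\rangle\le C_rV$. Since $\coth z\ge1/z$, the Cauchy–Schwarz inequality gives Eq. (13). ∎

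*Proof of the Proposition.* First suppose that, for some $r\neq0$,

$$
P(x,y)\le(32\nu)^{-2}\quad\text{for all }x\text{ in cell }0\text{ and }y\text{ in cell }r. \tag{14}
$$

Up to an overall sign, the part of $\mathsf R^\dagger O_r\mathsf R$ that removes one pair is $\sum_{x,y}(\mu_y\Delta_x-\mu_x\Delta_y)$. Equations (4), (11), (12) and (14), together with $m_A\ge0$, give

$$
|\langle\phi,\mathsf R^\dagger O_r\mathsf R\psi\rangle|\ge m_Bu_A-m_Au_B-\frac u8\ge(m_B-m_A)u_A-\frac u8\ge\frac u8 .
$$

By Lemma 5, replacing $O_r$ by $\mathcal O$ costs at most $u/16$. Summing over cells and applying Eq. (13) to $\Phi=\mathsf R\phi$, we find $(V\chi/16)^2\le C_rV\cdot V\chi$. Hence Eq. (14) implies $\chi\le256C_r$.

It remains to establish Eq. (14) with $r$ in a fixed finite set. We use the comparison between long-range order and spontaneous order [17]. Let $e(h)=\lim E_N/V$, which is concave, and put $M_0=-e'(0^+)$ and $\delta=(8\nu)^{-4}$. Let $\mathbf M_R$ be the average of $\varepsilon_x\boldsymbol\eta_x$ over a block of $R^d$ cells.

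Consider the compact set of translation-invariant states that minimise the energy density of $H_0$. Their ergodic components are also minimisers [18]. In each component the mean of $\mathbf M_R$ has length at most $M_0$, as follows by rotating it onto the $z$ axis and using the state as a trial state for $H_h$.

The expectation of $|\mathbf M_R|^2$ is continuous in the state and non-increasing along $R=2^j$. By the mean ergodic theorem, its limit is at most $M_0^2$. Compactness therefore gives a single $R$ for which it is below $M_0^2+\delta$ in all minimisers. Every limit of $\psi$ as $h\to0$ and $L\to\infty$ is a minimiser. So there is $h_1>0$ such that $\langle|\mathbf M_R|^2\rangle\le M_0^2+\delta$ for $h\le h_1$ and large $L$.

Suppose that $h\le h_1$ and $M(h)\ge M_0-\delta$. Subtracting the $z$ component and using $M_0\le1/2$ gives

$$
(\nu R^d)^{-2}\sum_{x\ne y\text{ in the block}}P(x,y)\le M_0^2+\delta-M(h)^2\le2\delta .
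$$

Some two distinct cells in the block then have $\sum P\le4\nu^2\delta=(32\nu)^{-2}$. Thus Eq. (14) holds, and $\chi\le C_*$ with $C_*$ depending only on $R$ and the model.

Second-order perturbation theory, Eq. (8) and the Cauchy–Schwarz inequality give $M'(h)\le4\sqrt{\chi\chi_+}$. By Eq. (7), this is at most $4\sqrt{C_*/h}$ under the same supposition.

Choose $h_2\le h_1$ with $8\sqrt{C_*h_2}<\delta/2$. Since $M=-E_N'/V$, concavity gives $M(h_2)\ge M_0-\delta/2$ for large $L$. As $h$ decreases from $h_2$, the derivative bound prevents the continuous function $M$ from reaching $M_0-\delta$. Hence $\chi\le C_*$ on $(0,h_2]$. For $h\ge h_2$, Eq. (7) gives $\chi\le1/h_2$. ∎

## V. Energy gaps

**Theorem 1.** *For every attraction and all $0\le h\le1$,*

$$
\gamma\ge c\quad(d=1),\qquad\gamma\ge c/V\quad(d\ge2).
$$

*The gap above $\psi$ in its own sector is at least $\max(h,\gamma/2)$.*

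*Proof.* By continuity it suffices to take $h>0$. The last statement follows from Lemma 3 and Eq. (6). Since $V\chi=\int_0^\infty g(\tau)\,d\tau$, Lemma 4 with $k=1$ gives $\gamma\ge1/(eV\chi)$. The Proposition then settles $d\ge2$.

For $d=1$ we use the Lieb–Schultz–Mattis twist [19],

$$
\mathsf V=\exp\Big(\frac{2\pi i}L\sum_xp_x\rho_x\Big),
$$

where $p_x$ is the cell index. In the sector with $N-j$ pairs it shifts the momentum by $4\pi j/L$, up to sign. For $0<j<L/2$, both states $\mathsf V^{\pm1}W_{N-j}$ are therefore orthogonal to $W_{N-j}$. Their mean excess energy is at most $C/L$, because the terms linear in the twist cancel.

Lemma 3 now gives $D_{N-j}\le C_1/L$ for these $j$. Summing,

$$
\frac{E_{N-k}-E_N}k\le\gamma+\frac{C_1(k-1)}L\qquad(1\le k\le L/2).
$$

For $\tau\ge4$, choose $k=\lceil L/\tau\rceil$ in Lemma 4. This gives $g(\tau)\ge(L/\tau)\,e^{-1-C_1-\gamma\tau}$. If $\gamma<1/4$, integration from $4$ to $1/\gamma$ yields

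$$
\nu\chi\ge e^{-2-C_1}\log\frac1{4\gamma}.
$$

The Proposition bounds the left side, so $\gamma\ge c$. ∎

Under the particle–hole transformation of one spin species, $\gamma$ at $h=0$ is the energy needed to raise the total spin of Lieb's ferrimagnet by one. Theorem 1 thus also proves a magnetisation plateau in the corresponding half-filled repulsive Hubbard ladders, at every repulsion.

For $d=1$ we can turn this into a gap on the whole Fock space. Let $\gamma_0\in(0,1]$ be a uniform lower bound on $\gamma$, and set

$$
H'_h=H_h+\frac{\gamma_0}4\sum_x\rho_x. \tag{15}
$$

Sectors with more pairs lie at least $\gamma_0/2$ above $\psi$, because $\mathcal L\ge0$. Sectors with fewer pairs do so by the convexity in Lemma 3. Unequal spin populations cost at least $\gamma_0/4$ by Eq. (3). Hence $\psi$ is the unique ground state of $H'_h$, with gap at least $\gamma_0/4$.

## VI. Pair and single particle correlations at half-filling

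Now set $h=0$ and $S=(|B|-|A|)/2$. For $|A|\le n\le|B|$, let $f=(n-|A|)/2S$ be the filling of the flat band, so that half-filling is $f=1/2$. We write $\langle\cdot\rangle_n$ for expectations in $W_n$.

**Theorem 2.** *For every attraction, all these fillings and all $x\ne y$,*

$$
\langle\Delta_x^\dagger\Delta_y\rangle_n=a_n\,m_xm_y+R_{xy},\qquad a_n=4f(1-f)\frac{2S}{2S-1}. \tag{16}
$$

*The periodic moments $m_x\ge0$ do not depend on $n$ and obey Eq. (4). In every dimension, $\sum_{y\ne x}|R_{xy}|\le C$. For $d=1$,*

$$
|R_{xy}|+|\langle c^\dagger_{x\sigma}c_{y\sigma}\rangle_n|\le Ce^{-\mathrm{dist}(x,y)/\xi}.
$$

*Proof.* Since $\gamma>0$, we have $\eta^-\psi=0$. So $\psi$ is the lowest-weight state of a multiplet of pseudospin $S$. Because $\mathcal L\ge0$, the other members are the states $W_n$, with $\eta^z=(2f-1)S$.

For $x\ne y$, the correlation is real and equals the expectation of $\varepsilon_x\varepsilon_y(\boldsymbol\eta_x\cdot\boldsymbol\eta_y-\eta_x^z\eta_y^z)$. Its scalar part is constant in the multiplet. By the Wigner–Eckart theorem, its rank-two part is proportional to $3(\eta^z)^2-S(S+1)$. Fixing both constants from $\psi$ gives

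$$
\langle\Delta_x^\dagger\Delta_y\rangle_n=a_n\langle\mu_x\mu_y\rangle+(1-a_n/2)P(x,y).
$$

Using $0\le a_n\le2$ and Eq. (8) at $t=0$, we obtain $|R_{xy}|\le5P(x,y)$.

For $h>0$, the Cauchy–Schwarz inequality and $\mathcal L\ge0$ give

$$
\Big(\sum_{x,y}P(x,y)\Big)^2=\|\Delta\psi\|^4\le V\chi\,\langle[\Delta^\dagger,[H_h,\Delta]]\rangle\le CV^2 .
$$

This bound extends to $h=0$ by continuity. Positivity and translation invariance then imply $\sum_yP(x,y)\le C$.

For $d=1$ we use the Hastings–Koma theorem [20]. It states that a unique, uniformly gapped ground state of a finite-range fermion Hamiltonian has exponentially decaying connected correlations, for both even and odd local operators. Applied to Eq. (15), it gives exponential decay of $P(x,y)$ and $\langle c^\dagger_{x\sigma}c_{y\sigma}\rangle$.

Finally, $c^\dagger_{x\sigma}c_{y\sigma}$ contains only pseudospin ranks zero and one, so its expectation is affine in $n$. A rotation by $\pi$ shows that it has the same modulus at both ends of the multiplet. Its modulus at every $n$ is therefore at most that in $\psi$. ∎

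At half-filling, Eq. (4) makes the plateau, averaged over pairs of $B$ sites, at least $1/36$ on the ladder and $1/16$ on the Lieb lattice. These are the values for $m_A=0$, as in the flat band projection, so band mixing can only increase this average, as the sum rule of Ref. [6] already implies.

The nearly constant correlations found in Ref. [3] for equal onsite energies are thus a true plateau, with exponentially small corrections and no algebraic tail. Such order is possible in one dimension because $\eta^\pm$ commute with $H_0$, as in a ferromagnet.

## VII. Preparation of the exact ground state

Rather than ramping within the half-filled sector, we prepare $\psi$ and then use the symmetry.

1. Start from $\Psi_A$ with $h=1$ and no tunnelling. Raise the tunnelling linearly to its final value in a time $T$.
2. Lower $h$ linearly to zero in a further time $T$.
3. Apply the rotation $\mathsf R$.

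The last step is generated by the onsite term $\eta^y\propto i\sum_x\varepsilon_x(\Delta_x-\Delta_x^\dagger)$, so it requires a coherent reservoir of pairs. In the equivalent repulsive model it is a global spin rotation. It commutes with $H_0$ and need not be fast.

**Theorem 3.** *For every attraction, this sequence produces, up to phases, the superposition of exact ground states*

$$
2^{-S}\sum_{k=0}^{2S}\binom{2S}k^{1/2}W_{N+k}.
$$

*The norm error is at most $CV^2/T$ for $d=1$ and $CV^4/T$ for $d\ge2$. For $d=1$ and smooth ramps, the error in any fixed local observable is $O(1/T)$, uniformly in $L$.*

*Proof.* Equation (6) holds for any non-zero strength of the tunnelling. By Lemma 3 and continuity, the gap in the $N$-pair sector is at least $1$ throughout the first step. During the second step, Theorem 1 bounds it below by $c$ for $d=1$, and by $c(h+1/V)$ in general.

For a linear path $H(s)$, $0\le s\le1$, with a unique ground state and gap $\omega(s)$, the adiabatic theorem [21] bounds the error by a constant times

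$$
\frac1T\left(\frac{\|\dot H\|}{\omega(0)^2}+\frac{\|\dot H\|}{\omega(1)^2}+\int_0^1\frac{\|\dot H\|^2}{\omega(s)^3}\,ds\right).
$$

Inserting $\|\dot H\|\le CV$ gives the stated errors. Rotating the lowest-weight state $\psi$ by $\pi/2$ gives the binomial amplitudes.

For $d=1$, the extra term in Eq. (15) changes only an overall phase, and makes both ramps uniformly gapped on the whole Fock space. For such finite-range fermionic paths, smooth and with derivatives vanishing at the ends, local observables follow the ground state with error $O(1/T)$ independently of the volume [22]. The onsite rotation $\mathsf R$ preserves locality. ∎

Measuring the particle number in this superposition leaves the exact ground state at a filling $f=1/2+O(V^{-1/2})$. For integer $S$, exact half-filling occurs with probability of order $V^{-1/2}$, so selecting it also takes polynomial time.

## VIII. Conclusion

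For the Lieb ladder with equal onsite energies, we have determined the long-distance form of the pair and single particle correlations at every attraction. Both follow from a size-independent gap at the edge of the flat band, which also makes the ground state efficiently preparable. In two dimensions we have proved a pair plateau with summable corrections, together with preparation in polynomial time.

We have not proved a size-independent gap in two dimensions, where a Dirac cone would give a finite pair susceptibility and our logarithmic argument does not apply. The final states with $E_A\ne E_B$ and generic flux studied in Ref. [3] break pseudospin symmetry and are not covered. Our constants come partly from a compactness argument, so they do not give practical ramp times.
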